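\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Kfield}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}

\title{\textbf{A Short Proof of NP-Hardness of Bounded Distance\\ Decoding for Reed--Solomon Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $[n,K]$ Reed--Solomon code has covering radius $n-K$. Wan and Zhang recently showed that decoding at radius $n-K-d$ is NP-complete for $d=\lfloor n^\alpha\rfloor$, where $0<\alpha<1/2$ is any fixed rational. Their reduction is deterministic, and their codes have odd length~$n$, dimension $(n+1)/2-d$, and alphabet size $2^{\Theta(n^\eta\log n)}$ with $0<\eta<1$. We give a short elementary proof of this theorem, which also extends it to every rational $0<\alpha<1$.

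The reduction goes directly from exact cover to decoding. The evaluation set consists of zero and some affine $\F_p$-lines in $\F_{p^p}$. Each line is the root set of a trinomial, which produces the gap~$d$. The lines are linearly independent, which forces a subset with sum zero to consist of whole lines. No character sums, point counts, or Newton identities are needed. A variant reproves the theorem of Wan and Zhang on moments subset sum.
\end{abstract}

\section{Introduction}

Let $\D$ be a set of $n$ elements of a finite field~$\F$. The Reed--Solomon code~\cite{RS60} of dimension~$K$ on~$\D$ is
\begin{equation}
\RS_K(\D)=\bigl\{(f(a))_{a\in\D}: f\in\F[T],\ \deg f<K\bigr\}.
\end{equation}
The Guruswami--Sudan algorithm~\cite{GS99} finds all codewords within distance about $n-\sqrt{nK}$ of a received word. At the other extreme, interpolation always finds a codeword within the covering radius $n-K$. By \emph{bounded-distance decoding} (BDD) we mean the problem of deciding, given $\F$, $\D$, $K$, a word $y\in\F^{\D}$ and a radius~$\tau$, whether the Hamming distance $\dist(y,\RS_K(\D))$ is at most~$\tau$. We call
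\begin{equation}
d=(n-K)-\tau
\end{equation}
the \emph{gap}. The question considered here is how large the gap can be while the problem stays NP-hard.

Guruswami and Vardy~\cite{GV05} settled the case $d=1$, and Cheng and Murray~\cite{CM07} related that case to subset sum. Gandikota, Ghazi, and Grigorescu~\cite{GGG18} reached gaps of order $\log n/\log\log n$. Wan and Zhang~\cite[Theorem~1.1]{WZ26} then proved NP-completeness for $d=\lfloor n^\alpha\rfloor$ with $0<\alpha<1/2$, over extension fields of subexponential size. They left the range $1/2\le\alpha<1$ open~\cite[Section~10.3]{WZ26}. On the algorithmic side, Brakensiek, Chen, Putterman, Zhang, and Zheng~\cite{BCPZZ26} and Jeronimo~\cite{Jer26} handle any gap that is a fixed positive fraction of~$n$ over prime fields, in time polynomial in the field size.

The purpose of this paper is to give a simple proof of the theorem of Wan and Zhang. The statement below is theirs when $\alpha<1/2$. The argument covers the larger exponents at no extra cost.

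\begin{theorem}[Main theorem]\label{thm:main}
Fix a rational $0<\alpha<1$. Consider BDD for $[n,K]$ Reed--Solomon codes over explicitly represented finite extension fields, restricted to instances with $n$ odd and
\begin{equation}\label{eq:main-parameters}
d=\lfloor n^\alpha\rfloor,\qquad K=\frac{n+1}{2}-d,\qquad \tau=\frac{n-1}{2}=(n-K)-d,
\end{equation}
so that $K/n\to1/2$. This problem is NP-complete under deterministic polynomial-time many-one reductions. It remains so over fields of size $2^{\Theta(n^\eta\log n)}=2^{o(n)}$, for a constant $0<\eta<1$ determined by~$\alpha$.
\end{theorem}

The idea is as follows. We work in characteristic~$p$, with $p$ slightly smaller than~$n$ on a logarithmic scale, and adjoin a root $\theta$ of $Z^p-Z-1$. For $\gamma\ne0$, the affine line $\gamma(\theta+\F_p)$ is the root set of
\[
T^p-\gamma^{p-1}T-\gamma^p .
\]
In a product of such trinomials, the $p-2$ coefficients after the leading one vanish, and the constant term records the product of the~$\gamma$'s. A solution of a subset-product problem therefore yields a codeword at any gap up to $p-1$.

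Conversely, a nearby codeword yields a set of evaluation points with sum zero. If the lines are linearly independent, one coordinate of this sum counts the points taken from a given line, modulo~$p$. Since a line has exactly $p$ points, it is taken entirely or not at all, and we are back at the subset-product problem. Apart from basic algebra, the proof uses only Bertrand's postulate and the NP-completeness of exact cover by $3$-sets.

The proofs in \cite{GGG18,WZ26} go through \emph{moments subset sum} (MSS). Its input is a set $A\subseteq\F$, an integer~$k$, and elements $\mu_1,\ldots,\mu_d\in\F$, and it asks whether there is a $k$-subset $S\subseteq A$ with $\sum_{a\in S}a^j=\mu_j$ for $1\le j\le d$. Our proof of Theorem~\ref{thm:main} does not involve this problem. However, the same count modulo~$p$ gives a short proof of the second theorem of Wan and Zhang, and we include it.

\begin{theorem}[{Moments subset sum; \cite[Theorem~1.2]{WZ26}}]\label{thm:mss}
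Fix a rational $0<\alpha<1/2$. Consider MSS over explicitly represented finite extension fields of characteristic greater than~$d$, restricted to instances with $0\notin A$, $|A|=n-1$ even, $k=(n-1)/2$, and $d=\lfloor n^\alpha\rfloor$. This problem is NP-complete under deterministic polynomial-time many-one reductions, with field sizes as in Theorem~\ref{thm:main}.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the field and encodes exact cover as a subset product. Section~\ref{sec:history} describes the earlier proofs and the ideas borrowed from the literature. Section~\ref{sec:lines} proves two lemmas on affine lines, and Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main}. Section~\ref{sec:mss} proves Theorem~\ref{thm:mss}, and Section~\ref{sec:perspective} closes with a comparison and open problems.

\section{Algebraic and combinatorial preliminaries}\label{sec:prelim}

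\subsection{The Artin--Schreier field}

Let $p$ be a prime, and let $\theta$ be a root of $Z^p-Z-1$ in an algebraic closure of~$\F_p$. Iterating $\theta^p=\theta+1$ gives $\theta^{p^j}=\theta+j$. Thus $\theta$ has $p$ distinct conjugates, and $Z^p-Z-1$ is irreducible over~$\F_p$. Our field is
\begin{equation}\label{eq:field}
\Kfield=\F_p(\theta)\cong\F_p[Z]/(Z^p-Z-1),\qquad |\Kfield|=p^p .
\end{equation}
Elements are written in the basis $1,\theta,\ldots,\theta^{p-1}$, so field operations take time polynomial in~$p$. Evaluation at~$\theta$ is injective on the polynomials in $\F_p[Z]$ of degree less than~$p$.

\subsection{Exact cover and its subset-product encoding}\label{subsec:x3c}

An instance of \emph{exact cover by $3$-sets} (X3C) consists of a set $U=\{1,\ldots,r\}$ and a nonempty list $C_1,\ldots,C_m$ of $3$-element subsets of~$U$. An \emph{exact cover} is a set $J\subseteq[m]$ such that each $u\in U$ lies in $C_i$ for exactly one $i\in J$. Deciding whether one exists is NP-complete~\cite[Problem~SP2]{GJ79}. Repeating a triple in the list does not change the answer, so we assume $m\ge r$. In particular $m\ge3$.

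Let $p>8m^2$ be a prime and put $\Omega=[m]\times\{0,1\}$. In $\F_p[Z]$ define
\begin{equation}\label{eq:g}
g_{i,0}=Z^{5i},\qquad
g_{i,1}=Z^{5i}\prod_{u\in C_i}(Z-u),\qquad
g_*=Z^{5(1+\cdots+m)}\prod_{u\in U}(Z-u).
\end{equation}
Let $\gamma_\omega=g_\omega(\theta)$ for $\omega\in\Omega$, and let $\gamma_*=g_*(\theta)$.

\begin{proposition}[Exact cover as subset product]\label{prop:encoding}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $4m$ elements $\gamma_\omega,\ \theta\gamma_\omega$ $(\omega\in\Omega)$ are linearly independent over~$\F_p$.
\item An exact cover exists if and only if $\prod_{\omega\in I}\gamma_\omega=\gamma_*$ for some $I\subseteq\Omega$ with $|I|=m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The polynomials $g_{i,0},\,Zg_{i,0},\,g_{i,1},\,Zg_{i,1}$ have degrees $5i,\,5i+1,\,5i+3,\,5i+4$. As $i$ runs over~$[m]$, these degrees are pairwise distinct and less than~$p$.

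(b) Given an exact cover~$J$, let $I$ contain $(i,1)$ for $i\in J$ and $(i,0)$ for $i\notin J$. Then $|I|=m$ and $\prod_{\omega\in I}g_\omega=g_*$.

Conversely, suppose that $|I|=m$ and $\prod_{\omega\in I}\gamma_\omega=\gamma_*$. The polynomials $\prod_{\omega\in I}g_\omega$ and $g_*$ agree at~$\theta$ and have degree at most $m(5m+3)\le 8m^2<p$, so they are equal. Put $J=\{i:(i,1)\in I\}$. The elements of~$U$ are distinct and nonzero modulo~$p$. Hence the multiplicity of $u\in U$ as a root of $\prod_{\omega\in I}g_\omega$ is the number of $i\in J$ with $u\in C_i$, while its multiplicity in~$g_*$ is one. So $J$ is an exact cover.
\end{proof}

\section{Earlier hardness proofs and the sources of the construction}\label{sec:history}

A reduction with a large gap must produce many subsets of the evaluation set that share many symmetric functions. It must also rule out, or render harmless, the subsets that were not intended. Gandikota, Ghazi, and Grigorescu~\cite{GGG18} use explicit Prouhet--Tarry--Escott gadgets, whose size is exponential in~$d$.

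Wan and Zhang~\cite{WZ26} instead add a pool of points that can correct arbitrary higher moments. The pool is a union of punctured lines through the origin. Their proof shows by the Weil bound that subsets of a prime field realize every moment vector, constructs directions whose powers simultaneously span the extension field, and hides the pool from the first moment by a quotient map. The first two steps both need characteristic at least of order~$d^2$, which is the reason for the bound $\alpha<1/2$. In the present proof the lines avoid the origin and are used whole. Nothing then has to be corrected, and $p>d$ is enough.

Several ingredients come from earlier work.
\begin{itemize}
\item Reading soundness off the prime-field coordinates of a single sum is the approach of \cite{GV05,WZ26}. Providing two items for each Boolean choice, so that a solution uses exactly half of them, follows \cite{GGG18,WZ26}.
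\item The passage between nearby codewords and split polynomials with prescribed coefficients is standard; see \cite{CM07,CW07}. The extra evaluation point at which agreement is forced is taken from~\cite{GGG18}. Here it prescribes the product of the roots.
\item Sparse root polynomials of subspaces were used for list-size lower bounds by Ben-Sasson, Kopparty, and Radhakrishnan~\cite{BKR10}. Products of sparse root polynomials serve the same purpose in work of Krachun, Kazanin, and Hab\"ock~\cite{KKH26} and of Alrabiah, Goyal, and Guruswami~\cite{AGG26}.
\item Proposition~\ref{prop:encoding}(b) is a polynomial version of the classical reduction from X3C to subset product~\cite[Problem~SP14]{GJ79}. Products of elements $\theta-u$ were linked to Reed--Solomon decoding by Cheng and Wan~\cite{CW07}.
\end{itemize}
What we add is the choice of lines in the next section, for which one linear equation excludes all partial lines.

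\section{Independent affine lines}\label{sec:lines}

For $\gamma\in\Kfield^\times$, define the $p$-element set
\begin{equation}
\ell(\gamma)=\{\gamma(\theta+c):c\in\F_p\}.
\end{equation}

\begin{lemma}[Root polynomial of a line]\label{lem:trinomial}
For every $\gamma\in\Kfield^\times$,
\[
\prod_{a\in\ell(\gamma)}(T-a)=T^p-\gamma^{p-1}T-\gamma^p .
\]
\end{lemma}

\begin{proof}
If $a=\gamma(\theta+c)$, then $a^p=\gamma^p(\theta+1+c)=\gamma^{p-1}a+\gamma^p$. So the right side is monic of degree~$p$ and vanishes at the $p$ points of~$\ell(\gamma)$.
\end{proof}

\begin{lemma}[All or nothing]\label{lem:whole}
Suppose that the elements $\gamma_\omega,\ \theta\gamma_\omega$ $(\omega\in\Omega)$ are linearly independent over~$\F_p$. Then the lines $\ell(\gamma_\omega)$ are pairwise disjoint and do not contain~$0$. If a subset $S$ of their union has sum zero, then $S$ is a union of some of these lines.
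\end{lemma}

\begin{proof}
The points of $\ell(\gamma_\omega)$ are $\theta\gamma_\omega+c\gamma_\omega$ with $c\in\F_p$. By independence, there is an $\F_p$-linear map $\phi_\omega:\Kfield\to\F_p$ that sends $\theta\gamma_\omega$ to~$1$ and all the other listed elements to~$0$. This map equals $1$ on $\ell(\gamma_\omega)$ and $0$ on every other line, which proves the first claim. If $S$ has sum zero, then
\[
|S\cap\ell(\gamma_\omega)|\equiv\phi_\omega\Bigl(\sum_{a\in S}a\Bigr)=0\pmod p .
\]
Hence $S$ contains either none or all of the $p$ points of $\ell(\gamma_\omega)$.
\end{proof}

\section{The reduction and the proof of the main theorem}\label{sec:reduction}

\subsection{Construction of the BDD instance}\label{subsec:construction}

Take an X3C instance with $m\ge r$, a prime $p>8m^2$, and an integer $d$ with $2\le d\le p-1$. Let $\gamma_\omega$ and $\gamma_*$ be as in Section~\ref{subsec:x3c}, and put $k=mp$.

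\paragraph{Step 1: the code.}
Set
\begin{equation}
A=\bigcup_{\omega\in\Omega}\ell(\gamma_\omega),\qquad \D=A\cup\{0\},\qquad K=k+1-d .
\end{equation}
By Proposition~\ref{prop:encoding}(a), Lemma~\ref{lem:whole} applies to these $2m$ lines. So $0\notin A$, and the block length is $n=2mp+1=2k+1$.

\paragraph{Step 2: the received word and the radius.}
Set
\begin{equation}\label{eq:word}
y_a=-a^{k}\quad(a\in A),\qquad y_0=(-1)^m\gamma_*^{\,p},\qquad \tau=k .
\end{equation}
Thus $K=(n+1)/2-d$ and $\tau=(n-1)/2$. The instance asks whether some $f\in\Kfield[T]$ of degree at most $k-d$ agrees with~$y$ in at least $k+1$ positions.

\subsection{Correctness}

For $I\subseteq\Omega$ with $|I|=m$, let $G_I$ be the monic polynomial of degree~$k$ whose roots are the points of the lines indexed by~$I$. By Lemma~\ref{lem:trinomial},
$G_I=\prod_{\omega\in I}(T^p-\gamma_\omega^{p-1}T-\gamma_\omega^p)$. Expanding the product gives
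\begin{equation}\label{eq:GI}
\deg\bigl(G_I-T^k\bigr)\le k-(p-1),\qquad
G_I(0)=(-1)^m\Bigl(\prod_{\omega\in I}\gamma_\omega\Bigr)^{p}.
\end{equation}

\begin{theorem}[Correctness of the reduction]\label{thm:correct}
An exact cover exists if and only if $\dist(y,\RS_K(\D))\le\tau$.
\end{theorem}

\begin{proof}[Completeness]
Given an exact cover, Proposition~\ref{prop:encoding}(b) supplies a set $I$ with $|I|=m$ and $\prod_{\omega\in I}\gamma_\omega=\gamma_*$. Put $f=G_I-T^k$. By \eqref{eq:GI} and $d\le p-1$, we have $\deg f\le k-d$ and $f(0)=y_0$. At each of the $k$ roots $a\in A$ of~$G_I$ we have $f(a)=-a^k=y_a$. This makes $k+1$ agreements.
\end{proof}

\begin{proof}[Soundness]
Let $f$ have degree at most $k-d$ and at least $k+1$ agreements with~$y$. The polynomial $G=T^k+f$ is monic of degree~$k$, and $f$ agrees with~$y$ at $a\in A$ exactly when $G(a)=0$. There are at most $k$ such points. Therefore $G$ has a set $S\subseteq A$ of $k$ distinct roots, and the remaining agreement is at~$0$, so that $G(0)=y_0$.

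Since $d\ge2$, the coefficient of $T^{k-1}$ in~$G$ is zero, and so $S$ has sum zero. By Lemma~\ref{lem:whole}, $S$ is a union of lines, and there are $k/p=m$ of them. Thus $G=G_I$ for some $I$ with $|I|=m$. Now \eqref{eq:word} and \eqref{eq:GI} turn $G(0)=y_0$ into $(\prod_{\omega\in I}\gamma_\omega)^p=\gamma_*^{\,p}$. The map $x\mapsto x^p$ is injective on~$\Kfield$, so $\prod_{\omega\in I}\gamma_\omega=\gamma_*$. By Proposition~\ref{prop:encoding}(b), an exact cover exists.
\end{proof}

\subsection{Parameters, size, and running time}\label{subsec:size}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP, with the polynomial $f$ as a certificate. For hardness, fix an integer $\nu\ge3$ such that
\[
\eta:=\frac{\nu}{\nu+1}>\alpha .
\]
Given an X3C instance, repeat a triple until $m\ge\max\{r,m_0\}$, where $m_0\ge8$ is a constant chosen below. By Bertrand's postulate there is a prime $p$ with $m^\nu<p\le2m^\nu$, and trial division finds one in time polynomial in~$m$. Note that $p>m^3\ge8m^2$. Put $n=2mp+1$ and $d=\lfloor n^\alpha\rfloor$. Then
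\begin{equation}\label{eq:sizes}
n=\Theta(m^{\nu+1}),\qquad p=\Theta(n^\eta).
\end{equation}
Since $0<\alpha<\eta$, we can choose $m_0$, depending only on $\alpha$ and~$\nu$, so that $2\le d\le p-1$ whenever $m\ge m_0$.

The construction of Section~\ref{subsec:construction} now produces a BDD instance with odd length~$n$ and the parameters~\eqref{eq:main-parameters}. By Theorem~\ref{thm:correct}, it has the same answer as the X3C instance. Writing $\alpha=s/t$, we compute $d$ as the largest integer with $d^t\le n^s$. The set $\D$ and the word~$y$ require polynomially many operations in the explicit field~\eqref{eq:field}. So the reduction runs in deterministic polynomial time. Finally, \eqref{eq:sizes} gives $|\Kfield|=p^p=2^{\Theta(n^\eta\log n)}$.
\end{proof}

\begin{remark}[Smaller alphabets]
As in~\cite{WZ26}, the exponent in the alphabet size can be made arbitrarily small. Shoup's algorithm~\cite{Sho90} deterministically constructs an irreducible polynomial of any given degree~$L$ over~$\F_p$, in time polynomial in $L$ and~$p$. Take $L=8m^2+1$, let $\theta$ be a root of this polynomial, and put $\lambda=\theta^p-\theta\ne0$. Proposition~\ref{prop:encoding} still holds, since the polynomials in its proof have degree less than~$L$. Lemma~\ref{lem:whole} is unchanged, and the trinomial in Lemma~\ref{lem:trinomial} becomes $T^p-\gamma^{p-1}T-\lambda\gamma^p$. The proof therefore goes through with $(-\lambda)^m$ in place of $(-1)^m$ in \eqref{eq:word} and~\eqref{eq:GI}. The field now has size $p^L=2^{\Theta(n^{2/(\nu+1)}\log n)}$, and $\nu$ may be as large as we like.
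\end{remark}

\section{Hardness of moments subset sum}\label{sec:mss}

In MSS we cannot prescribe a product. We therefore bend each line slightly, so that the source instance appears in the $d$th moment while the lower moments still vanish. A similar cancellation for polynomial images of multiplicative subgroups is used in~\cite{AGG26}.

\begin{lemma}[An explicit moment gadget]\label{lem:gadget}
Let $d\ge2$ and $d^2<p$. For all $x,v\in\Kfield$,
\[
\sum_{c\in\F_p}\bigl(x+c+vc^{p-d}\bigr)^j=
\begin{cases}
0,&1\le j<d,\\
-dv,&j=d.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $s_j$ denote the sum for $x=0$, so that $s_0=p=0$ in~$\Kfield$. Let $1\le j\le d$. The term $c=0$ contributes nothing to~$s_j$, and $c^{p-d}=c^{1-d}$ for $c\ne0$. Hence
\[
s_j=\sum_{l=0}^{j}\binom jl v^l\sum_{c\in\F_p^\times}c^{\,j-ld}.
\]
The inner sum is $-1$ if $p-1$ divides $j-ld$, and is $0$ otherwise. Since $|j-ld|\le d(d-1)<p-1$, the first case requires $j=ld$, that is, $j=d$ and $l=1$. Thus $s_0=\cdots=s_{d-1}=0$ and $s_d=-dv$. For general~$x$, the sum in the lemma equals $\sum_{l=0}^j\binom jl x^{j-l}s_l=s_j$.
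\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mss}]
The subset $S$ is a certificate, so the problem is in NP. Choose $m,p,n,d$ as in Section~\ref{subsec:size}, now with $\eta>2\alpha$ and with $m_0$ so large that $d\ge2$ and $d^2<p$. For $(i,b)\in\Omega$ put
\[
x_{i,b}=\theta^{\,r+2i-b},\qquad
v_{i,b}=b\sum_{u\in C_i}\theta^u,\qquad
B_{i,b}=\{x_{i,b}+c+v_{i,b}\,c^{p-d}:c\in\F_p\}.
\]
The $x_{i,b}$ are the distinct basis elements $\theta^{r+1},\ldots,\theta^{r+2m}$, where $r+2m<p$. A point of $B_{i,b}$ has coordinate $1$ at $x_{i,b}$, coordinate $0$ at every other $x_{i',b'}$, and coordinate $c$ at~$\theta^0$. So the blocks $B_{i,b}$ are pairwise disjoint, and each consists of $p$ nonzero points. Let $A$ be their union, which has $2mp=n-1$ elements, and set
\[
k=mp,\qquad \mu_1=\cdots=\mu_{d-1}=0,\qquad \mu_d=-d\sum_{u\in U}\theta^u .
\]

If $J$ is an exact cover, take the blocks $B_{i,1}$ for $i\in J$ and $B_{i,0}$ for $i\notin J$. By Lemma~\ref{lem:gadget}, their union is a solution.

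Conversely, let $S$ be a solution. The $x_{i,b}$-coordinate of the equation $\sum_{a\in S}a=0$ shows that $p$ divides $|S\cap B_{i,b}|$. So $S$ is a union of blocks. Put $J=\{i:B_{i,1}\subseteq S\}$. By Lemma~\ref{lem:gadget}, the $d$th equation divided by $-d$ reads
\[
\sum_{i\in J}\sum_{u\in C_i}\theta^u=\sum_{u\in U}\theta^u .
\]
For each $u\in U$, the number of $i\in J$ with $u\in C_i$ is therefore $1$ modulo~$p$. It is at most $m<p$, so it equals~$1$, and $J$ is an exact cover. The running time and the field size are bounded as in Section~\ref{subsec:size}.
\end{proof}

\section{Comparison and open problems}\label{sec:perspective}

The table lists the NP-hardness results with a growing gap that were discussed above. In all of them the reduction chooses the evaluation set.

\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Gap $d$ & Field & Source of the gap\\
\midrule
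Gandikota et al.~\cite{GGG18} & $\le c\log n/\log\log n$ & prime, $2^{\poly(n)}$ & gadgets of size $2^{\Theta(d)}$\\
Wan--Zhang~\cite{WZ26} & $\lfloor n^\alpha\rfloor$, $\alpha<1/2$ & extension, $2^{o(n)}$ & Weil bound, condenser\\
Theorem~\ref{thm:main} & $\lfloor n^\alpha\rfloor$, $\alpha<1$ & extension, $2^{o(n)}$ & trinomials\\
\bottomrule
\end{tabular}
\end{center}

Our construction spends $2m$ lines on an instance with $m$ triples, and its gap is less than the size of one line. Hence $d/n<1/(2m)$, and a gap linear in~$n$ is beyond its reach. Lemma~\ref{lem:whole} also needs $4m$ elements that are independent over the prime field. The method therefore says nothing about prime fields, alphabets of polynomial size, or full-length codes. These questions, all raised in~\cite{WZ26}, are not resolved here.

\end{document}
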